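\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\hook}{hook}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bm}{{\mathbf m}}

\begin{document}

\title{Existence of linear series with secant planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over the complex numbers. Let $G^r_d(C)$ be the variety of linear series $\ell = (L,V)$, where $L$ is a line bundle of degree $d$ and $V \subset H^0(L)$ has dimension $r+1$. Fix a non-empty sequence $\bm = (m_1,\dots,m_t)$ of positive integers with sum $e$, and an integer $f$ with $\max(0,e-r) \leq f \leq e$. We will use the abbreviations
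\[ b = e-f \,, \qquad a = r+1-b \,, \qquad h = g-d+r \,. \]
A point $P = (P_1,\dots,P_t) \in C^t$, whose coordinates need not be distinct, gives the divisor $D_P = \sum m_i P_i$. Define the {\em secant locus\/} of $\ell$ by
\[ \Sec(\ell) = \{ P \in C^t \mid \dim V(-D_P) \geq a \} \,, \]
where $V(-D_P) = V \cap H^0(L(-D_P))$. If $\ell$ embeds $C$ in $\bP^r$, the condition says that $D_P$ lies in a plane of dimension $e-f-1$. For $\bm = (1,\dots,1)$ we get the classical {\em $e$-secant $(e-f-1)$-planes}. Larger multiplicities prescribe orders of contact, and the divisors $D_P$ are then known as generalized de Jonqui\`eres divisors. The secant locus is a degeneracy locus of expected dimension $\delta = t - af$. We set
\[ \Sigma(C) = \{ (\ell,P) \in G^r_d(C) \times C^t \mid P \in \Sec(\ell) \} \,. \]

The existence problem for secant planes asks when these loci are non-empty. Their virtual classes are given by formulas of de Jonqui\`eres, Cayley, Castelnuovo, and Macdonald \cite{macdonald, acgh}. However, these formulas are sums of terms of both signs, and they can vanish when $\delta \geq 0$. For example, an elliptic quartic in $\bP^3$ has no trisecant lines, although $\delta = 1$.

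Three obstructions are known when $C$ is a general curve. A point of $\Sigma(C)$ provides both a $g^r_d$ and a $g^{a-1}_{d-e}$, so the Brill--Noether numbers
\[ \rho = g - (a+b)h \qquad \text{and} \qquad \rho' = g - a(h+f) \]
must be non-negative. In addition, Farkas has proved that $\Sigma(C)$ is empty if its expected dimension $\rho+\delta$ is negative \cite{farkas:secant, farkas:dj}. We show that there are no other obstructions.

\begin{thm} \label{T:main}
Let $C$ be a general curve of genus $g$. Then $\Sigma(C)$ is non-empty if and only if
\begin{equation} \label{E:ineq}
  \rho \geq 0 \,, \qquad \rho' \geq 0 \,, \qquad \text{and} \qquad \rho + \delta \geq 0 \,.
\end{equation}
These inequalities have the following further consequences.

(a) We have $\Sigma(C') \neq \emptyset$ for every smooth curve $C'$ of genus $g$.

(b) If $h \geq 0$, then $\Sigma(C)$ has a component of dimension $\rho+\delta$ whose image in $G^r_d(C)$ has dimension $\rho + \min(0,\delta)$. If also $\delta \geq 0$, then $\Sec(\ell) \neq \emptyset$ for all $\ell \in G^r_d(C)$.

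(c) If $\delta \geq 0$ and $\bm = (1,\dots,1)$, then $\Sec(\ell) \neq \emptyset$ for every $g^r_d$ on every smooth curve of genus $g$.
\end{thm}

Our contribution is the existence half of this theorem. The closest earlier result is \cite[Thm.~0.5]{farkas:secant}, where Farkas proves existence for $\bm = (1,\dots,1)$ and $\delta \leq 0$, provided that one of four supplementary numerical conditions holds (for instance $2f < e$). In the range $\delta \geq 0$, secant planes were known to exist for series of small speciality \cite[Ch.~VIII]{acgh}, and by work of Coppens and Martens when $d \geq 2e-1$ and $\delta \geq a-1$ \cite{coppens.martens}. Enumerative formulas for particular families of secant planes have been studied by Cotterill \cite{cotterill} and by Cotterill, He, and Zhang \cite{cotterill.he.zhang}. For larger multiplicities, Ungureanu has investigated the classical de Jonqui\`eres case $a=1$, $e=d$ \cite{ungureanu}, and Farkas and Tarasca have counted the series with ramification at one moving point \cite{farkas.tarasca}. Theorem~\ref{T:main} applies to all multiplicities and both signs of $\delta$. Its proof also determines exactly when Macdonald's secant number vanishes in the range $\rho \geq 0$.

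The proof uses the limit linear series of Eisenbud and Harris \cite{eh:limit}. From \cite{farkas:secant} we take the idea of placing the secant divisor on a component $Y$ of a nodal curve, where the genus of $Y$ is so small that every divisor class of the relevant degree is effective. The line bundles $L$ and $L(-D_P)$ can then be specialized independently on $Y$. The difficulty is that their difference may have too many sections, or a base point at the node, and this does happen for some choices. Our main technical result, Proposition~\ref{P:key}, states that a good choice exists for any pair of Schubert conditions that fit together.

Section~\ref{S:limit} collects the results about linear series that we need. In section~\ref{S:diff} we prove Proposition~\ref{P:key} by adding one box at a time to a pair of Young diagrams. The components of $\Sigma(C)$ are constructed in section~\ref{S:exist}. Section~\ref{S:numbers} treats the secant numbers, proves part (c) of Theorem~\ref{T:main}, and gives some examples.

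\section{Limit linear series}
\label{S:limit}

This section introduces notation for ramification conditions and quotes the theorems on which our arguments depend. Partitions are identified with Young diagrams. We write $|\lambda|$ for the number of boxes of $\lambda$ and $\ell(\lambda)$ for the number of rows. The rectangle with $q$ rows of length $p$ is denoted $(p^q)$. The {\em content\/} of the box in row $i$ and column $j$ is $j-i$.

\subsection{Pointed curves}

Let $(Y,Q)$ be a smooth pointed curve of genus $n$, and set $k = r+1$. If the vanishing orders at $Q$ of a $g^r_d$ on $Y$ are $v_1 > \dots > v_k$, we write
\begin{equation} \label{E:type}
  v_i = d-n+1-i+\kappa_i
\end{equation}
and call $\kappa = (\kappa_1 \geq \dots \geq \kappa_k)$ the {\em type\/} of the series at $Q$. The entries of $\kappa$ may be negative. The Brill--Noether number adjusted for this ramification is $n - |\kappa|$, where $|\kappa| = \sum \kappa_i$.

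The {\em pole orders\/} of a line bundle $\xi \in \Pic^0(Y)$ are the integers $p$ for which $h^0(\xi(pQ)) > h^0(\xi((p-1)Q))$. They are non-negative. By the Riemann--Roch theorem they are the numbers $n-1+i-\lambda_i$, $i \geq 1$, for a unique partition $\lambda$, which we call the type of $\xi$. The line bundles whose type contains a given partition $\lambda$ form the closed subset
\[ W_\lambda = W_\lambda(Y,Q) = \{ \xi \in \Pic^0(Y) \mid h^0(\xi((n-1+i-\lambda_i)Q)) \geq i \text{ for } 1 \leq i \leq \ell(\lambda) \} \,. \]
The pointed Brill--Noether theorem of \cite[Thm.~4.5]{eh:limit} and \cite[Prop.~1.2]{eh:kodaira} can be stated as follows; see \cite{pflueger} for the formulation in part (b).

\begin{thm}[Eisenbud and Harris] \label{T:pointed}
Let $(Y,Q)$ be a general pointed curve of genus $n$.

(a) Let $\nu$ be a partition with at most $k$ rows such that $d-n+1-k+\nu_k \geq 0$. A $g^r_d$ of type $\nu$ at $Q$ exists if and only if $|\nu| \leq n$, and these series form a variety of pure dimension $n-|\nu|$.

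(b) The set $W_\lambda$ is non-empty if and only if $|\lambda| \leq n$, in which case it has pure dimension $n-|\lambda|$.
\end{thm}

It follows that the bundles of type exactly $\lambda$ form a dense open subset of $W_\lambda$. If $|\lambda| = n$, then $W_\lambda$ is finite and all of its elements have type $\lambda$.

\subsection{Regeneration}

Let $X_0 = Y \cup Z$ be a curve of genus $g$ with two smooth components meeting in one node. A {\em refined limit\/} $g^r_d$ on $X_0$ is a pair $(\ell_Y,\ell_Z) \in G^r_d(Y) \times G^r_d(Z)$ whose vanishing orders at the node satisfy $v_i(\ell_Y) + v_{k+1-i}(\ell_Z) = d$ for all $i$. In terms of the types $\kappa$ of $\ell_Y$ and $\nu$ of $\ell_Z$, this means that
\begin{equation} \label{E:compat}
  \kappa_i + \nu_{k+1-i} = g-d+r \qquad \text{for } 1 \leq i \leq k \,.
\end{equation}
Let $\cX \to B$ be a versal deformation of $X_0$ over a smooth irreducible variety, with $X_0$ as the fiber over $0 \in B$. If $X_0$ has a marked smooth point, then we use a versal deformation of the pointed curve. We replace $B$ with an \'etale neighborhood of $0$ whenever this is convenient. The next result is \cite[Thm.~3.3]{eh:limit}; see also \cite{osserman}.

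\begin{thm}[Eisenbud and Harris] \label{T:regen}
There is a scheme $G$ of finite type over $B$ which parametrizes the $g^r_d$'s on the smooth fibers of $\cX$ and the refined limit $g^r_d$'s on the nodal fibers. All components of $G$ have dimension at least $\dim B + \rho$. If the series are required to have type at least $\kappa$ at a marked point, then the lower bound is $\dim B + g - |\kappa|$.
\end{thm}

By construction, $G$ locally carries a universal family $(\calL,\cV)$, where $\calL$ is a line bundle on $G \times_B \cX$ and $\cV$ is a rank $k$ bundle of sections of $\calL$. At a point $(\ell_Y,\ell_Z)$ this family restricts to $\ell_Y$ on $Y$. The restriction of $\calL$ to $Z$ is the line bundle of $\ell_Z$, twisted at the node to have degree zero.

Neighborhoods are taken in the classical topology unless otherwise stated. We will use the following form of the open mapping theorem. Let $\phi : S \to T$ be a morphism to a smooth variety and let $s \in S$. If the fiber of $\phi$ has dimension at most $c$ at $s$, and all components of $S$ through $s$ have dimension at least $\dim T + c$, then $\phi$ is open in a neighborhood of $s$.

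\subsection{The non-existence theorem}

We finally record the results of Farkas mentioned in the introduction. Part (a) is proved in \cite{farkas:dj} and part (b) in \cite[\S 2]{farkas:secant}. They are not used in the construction of secant planes in sections \ref{S:diff} and \ref{S:exist}.

\begin{thm}[Farkas] \label{T:farkas}
Let $C$ be a general curve of genus $g$.

(a) If $\rho+\delta < 0$, then $\Sigma(C) = \emptyset$.

(b) If $\bm = (1,\dots,1)$, then all components of $\Sigma(C)$ have dimension at most $\rho+\delta$.
\end{thm}

\section{Differences of special line bundles}
\label{S:diff}

Given a smooth pointed curve $(Y,Q)$ of genus $n$, define the weighted Abel--Jacobi map
\[ u : Y^t \to \Pic^0(Y) \,, \qquad u(P) = \cO_Y(D_P - eQ) \,. \]

\begin{defn}
Let $\lambda$ and $\mu$ be partitions of $n$. A {\em solution\/} for $(\lambda,\mu,\bm)$ on $(Y,Q)$ is a triple $(\xi,\eta,P) \in W_\lambda \times W_\mu \times (Y \smallsetminus \{Q\})^t$ such that $u(P) = \xi \otimes \eta^{-1}$ and the fiber of $u$ has dimension $t-n$ at $P$.
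\end{defn}

\begin{prop} \label{P:key}
Let $1 \leq n \leq t$, and let $\lambda$ and $\mu$ be partitions of $n$ such that $\ell(\lambda) + \mu_1 \leq e$. Then a general pointed curve of genus $n$ has a solution for $(\lambda,\mu,\bm)$.
\end{prop}

We note that not every pair $(\xi,\eta)$ extends to a solution. For example, if $e=n$ and $\xi = \eta$, then $D_P$ is forced to be $nQ$. The proof of the proposition requires three lemmas.

Number the boxes of $\lambda$ from $1$ to $n$ by reading the rows from left to right, starting with the top row. Number the boxes of $\mu$ by reading the columns from top to bottom, starting with the left column. Let $\lambda^j \subset \lambda$ and $\mu^j \subset \mu$ be the partitions formed by the first $j$ boxes, and set
\[ \gamma_j = (\text{content of box $j$ of $\mu$}) - (\text{content of box $j$ of $\lambda$}) \,. \]
We call $j$ {\em critical\/} if $j = 2s-1 < n$ for an integer $s$ such that $\lambda^{2s} = (2^s)$ and $\mu^{2s} = (s,s)$.

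\begin{lemma} \label{L:content}
Under the hypotheses of Proposition~\ref{P:key}, we have $\gamma_j = j-1$ if $j$ is critical, and $\gamma_j \leq e-n+j-2$ otherwise.
\end{lemma}
\begin{proof}
The first claim is immediate from the definition. Let $x_j$ be the row containing box $j$ of $\lambda$, and let $y_j$ be the column containing box $j$ of $\mu$. Then $\gamma_j \leq x_j + y_j - 2$.

If row $x_j$ of $\lambda$ has length one, then so do all later rows, and $x_n = x_j + n-j$. Similarly, if column $y_j$ of $\mu$ has length one, then $y_n = y_j + n-j$. In both cases we obtain $x_j + y_j + n-j \leq x_n + y_n = \ell(\lambda) + \mu_1 \leq e$, which gives the inequality.

In the remaining case, the first $x_j$ rows of $\lambda$ and the first $y_j$ columns of $\mu$ all have length at least two, so $j \geq 2x_j-1$ and $j \geq 2y_j-1$. If both of these are equalities, then $j$ is critical. Otherwise $\gamma_j \leq j-2$, and this suffices because $e \geq t \geq n$.
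\end{proof}

The critical steps will be bypassed by the following direct construction.

\begin{lemma} \label{L:pencil}
Let $s \geq 1$. A general pointed curve of genus $2s$ has a solution for $\lambda = (2^s)$, $\mu = (s,s)$, and $\bm = (1^{2s})$.
\end{lemma}
\begin{proof}
A general curve $Y$ of genus $2s$ has a base point free line bundle $A$ of degree $s+1$ with $h^0(A) = 2$. Let $K$ be the canonical bundle. By the base point free pencil trick, $H^0(K \otimes A^{-2})$ is the kernel of the Petri map of $A$, which vanishes by the Gieseker--Petri theorem \cite{acgh}. It follows that $h^0(A^2) = 3$, so $h^0(A^2(-3Q)) = 0$ for a general point $Q$. Set
\[ \xi = (K \otimes A^{-1})(-(3s-3)Q) \qquad \text{and} \qquad \eta = A(-(s+1)Q) \,. \]
Since $h^0(K \otimes A^{-1}) = s$ and $h^0(A) = 2$, we have $\xi \in W_{(2^s)}$ and $\eta \in W_{(s,s)}$.

The line bundle $F = (\xi \otimes \eta^{-1})(2sQ) = (K \otimes A^{-2})(4Q)$ has degree $2s$. As $A^2(-3Q)$ has Euler characteristic zero, Serre duality gives $h^0(F(-Q)) = h^1(A^2(-3Q)) = 0$. Therefore $|F|$ consists of a single divisor $D_P$, and this divisor does not contain $Q$. The triple $(\xi,\eta,P)$ is a solution.
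\end{proof}

The last lemma is the familiar fact that attaching an elliptic curve adds one box to a partition, which underlies the description of linear series by tableaux in \cite{castorena.ea, pflueger}. We give the proof since we need the precise limit of the line bundles.

Let $(Y',R)$ be a general pointed curve of genus $j-1 \geq 1$. Let $E$ be an elliptic curve with points $R$ and $Q$ such that $R-Q$ is not a torsion class. Set $X_0 = Y' \cup_R E$, and let $\cX \to B$ be a versal deformation of $(X_0,Q)$. The line bundles of degree zero on each component of a fiber form an abelian scheme $J \to B$, with special fiber $\Pic^0(Y') \times \Pic^0(E)$.

\begin{lemma} \label{L:box}
Let $\sigma$ be a partition of $j-1$, and let $\tau$ be obtained from $\sigma$ by adding a box of content $c$. Given $\xi' \in W_\sigma(Y',R)$, set
\[ \xi_0 = \big( \xi' \,,\, \cO_E((j-1-c)(R-Q)) \big) \in J \,. \]
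Then each neighborhood of $\xi_0$ in $J$ meets $W_\tau(X_\beta,Q)$ for all smooth fibers $X_\beta$ with $\beta$ sufficiently close to $0$.
\end{lemma}
\begin{proof}
Set $l = \ell(\tau)$, and write $p_i = j-2+i-\sigma_i$ and $q_i = j-1+i-\tau_i$ for $1 \leq i \leq l$. The numbers $p_i$ are the first pole orders of $\xi'$. If the new box is in row $i_0$, then $q_{i_0} = p_{i_0} = j-1-c$, while $q_i = p_i+1$ for $i \neq i_0$. Since $\tau$ is a partition, we have $p_{i_0} - p_i \notin \{0,1\}$ for $i \neq i_0$.

Fix a large integer $N$. The subspace $H^0(\xi'(p_l R)) \subset H^0(\xi'(NR))$ is a $g^{l-1}_N$ on $Y'$ with vanishing orders $N-p_i$ at $R$. On $E$ we consider the line bundle $\cO_E(p_{i_0}R + (N-q_{i_0})Q)$ and its canonical section $s_{i_0}$. For each $i \neq i_0$, this bundle has a section $s_i$, unique up to a scalar, whose divisor has the form $p_i R + (N-q_i)Q + T_i$. The point $T_i$ satisfies $T_i - Q \sim (p_{i_0}-p_i)(R-Q)$, so it is different from $R$ and $Q$. The span of $s_1,\dots,s_l$ therefore has vanishing orders $p_i$ at $R$ and $N-q_i$ at $Q$. We have obtained a refined limit $g^{l-1}_N$ on $X_0$ of type $\tau$ at $Q$.

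This limit series is isolated among those of type at least $\tau$. Indeed, a nearby refined limit series has the same vanishing orders at $R$. Its $Y'$-aspect is then unchanged, because $W_\sigma$ is finite and $h^0(\xi'(p_l R)) = l$. By a dimension count, its $E$-aspect contains for each $i$ a non-zero section vanishing to order at least $p_i$ at $R$ and at least $N-q_i$ at $Q$. The section for $i_0$ determines the line bundle, after which all $l$ sections are determined up to scalars.

Let $G$ be the scheme of Theorem~\ref{T:regen} for series of type at least $\tau$. Its components have dimension at least $\dim B + j - |\tau| = \dim B$, so $G \to B$ is open near our limit series. The map $G \to J$ given by twisting the line bundle with $-NQ$ sends this limit series to $\xi_0$, and it sends the series on a smooth fiber $X_\beta$ into $W_\tau(X_\beta,Q)$. The lemma follows.
\end{proof}

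\begin{proof}[Proof of Proposition~\ref{P:key}]
We may assume that $m_1 \geq \dots \geq m_t$. For $1 \leq j \leq n$ we set $t_j = t-n+j$, let $\bm^j = (m_1,\dots,m_{t_j})$, and let $e_j$ be the sum of $\bm^j$. We will show, for all $j$ from some initial value up to $n$, that a general pointed curve of genus $j$ has a solution for $(\lambda^j,\mu^j,\bm^j)$. The pointed curves with a solution form a constructible subset of the moduli space, so it is enough to find solutions over a non-empty classically open subset.

If $e > n$ we start at $j=1$. Here $Y$ is elliptic and $\xi = \eta = \cO_Y$, and we need points different from $Q$ such that $\sum_{i \leq t_1} m_i(P_i-Q) \sim 0$. If $t_1 \geq 2$, we choose all but one of the points generally and solve for the last. If $t_1 = 1$, then $t = n < e$, so $m_1 \geq 2$ and we let $P_1 - Q$ be a non-zero $m_1$-torsion class. All fibers of $u$ have dimension $t_1-1$, so this gives a solution.

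If $e = n$, then $t = n$ and $\bm = (1^n)$. Since $\gamma_1 = 0$, Lemma~\ref{L:content} implies that $1$ is critical. Let $2s-1$ be the largest critical index. We start at $j = 2s$, where a solution is provided by Lemma~\ref{L:pencil}.

In both cases Lemma~\ref{L:content} shows that
\begin{equation} \label{E:gamma}
  \gamma_j < e-n+j-1
\end{equation}
for every $j$ larger than the initial value. Fix such an index, and let $(\xi',\eta',P')$ be a solution for $(\lambda^{j-1},\mu^{j-1},\bm^{j-1})$ on a general curve $(Y',R)$ of genus $j-1$. Form $X_0 = Y' \cup_R E$ and $J \to B$ as above. Lemma~\ref{L:box} gives points $\xi_0, \eta_0 \in J$ which are limits of the sets $W_{\lambda^j}$ and $W_{\mu^j}$ on the smooth fibers, and
\[ \xi_0 \otimes \eta_0^{-1} = \big( \xi' \otimes \eta'^{-1} \,,\, \cO_E(\gamma_j(R-Q)) \big) \,. \]

Let $U$ be the $t_j$-fold fiber product over $B$ of the smooth locus of $\cX \to B$. Since the fibers are of compact type, the Abel--Jacobi maps for $\bm^j$ extend to a morphism $u : U \to J$. Set $m = m_{t_j}$. For $T \in E \smallsetminus \{R\}$ we have
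\[ u(P',T) = \big( \xi' \otimes \eta'^{-1} \,,\, \cO_E(e_{j-1}(R-Q) + m(T-Q)) \big) \,. \]
This is equal to $\xi_0 \otimes \eta_0^{-1}$ if and only if
\begin{equation} \label{E:newpoint}
  m(T-Q) \sim (\gamma_j - e_{j-1})(R-Q) \,.
\end{equation}
We claim that some point $T \notin \{R,Q\}$ satisfies (\ref{E:newpoint}). If $m \geq 2$, this is true because the equation has $m^2 \geq 4$ solutions. If $m = 1$, then all later multiplicities are also equal to one, so $e_{j-1} = e-n+j-1$. By (\ref{E:gamma}) the coefficient $\gamma_j - e_{j-1}$ is negative, and the claim follows because $R-Q$ is not torsion.

As (\ref{E:newpoint}) has finitely many solutions, the fiber of $u$ has dimension $t_{j-1}-(j-1) = t_j-j = \dim U - \dim J$ at $(P',T)$. Hence there is a neighborhood $U_0$ of $(P',T)$ on which $u$ is open, has fibers of dimension $t_j-j$, and on which no coordinate equals the marked point. For every smooth fiber $X_\beta$ close to $X_0$, we can choose $\xi \in W_{\lambda^j}(X_\beta,Q)$ and $\eta \in W_{\mu^j}(X_\beta,Q)$ so close to $\xi_0$ and $\eta_0$ that $\xi \otimes \eta^{-1} \in u(U_0)$. This gives a solution on $X_\beta$ and completes the induction.
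\end{proof}

\section{The existence theorem}
\label{S:exist}

In this section we construct points of $\Sigma(C)$ at which all dimensions are as expected.

\begin{thm} \label{T:exist}
Assume that $h \geq 0$ and that (\ref{E:ineq}) holds, and let $C$ be a general curve of genus $g$. Then there is a point $(\ell,P) \in \Sigma(C)$ such that $\Sigma(C)$ has dimension $\rho+\delta$ at $(\ell,P)$, and $\Sec(\ell)$ has dimension $\max(0,\delta)$ at $P$.
\end{thm}

Two cases are trivial. If $f = 0$, then $\Sigma(C) = G^r_d(C) \times C^t$. If $b = 0$, then $D_P$ must be contained in the base locus of $\ell$. In this case $\Sigma(C)$ is parametrized by $G^r_{d-e}(C) \times C^t$, which has dimension $\rho'+t = \rho+\delta$, each set $\Sec(\ell)$ is finite, and $\delta \leq 0$. We therefore assume that $b,f \geq 1$, in addition to the hypotheses of the theorem.

Set $n = \min(t,af)$. Notice that $1 \leq n \leq g$, since $af \leq a(h+f) \leq g$. Choose partitions
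\[ \lambda \subset (h^b) \text{ with } |\lambda| = \min(n,bh) \,, \qquad \mu \subset (f^a) \text{ with } |\mu| = n \,. \]
Since $\rho' = \rho + bh - af$ and $|\lambda| = \min(t,af,bh)$, the three inequalities (\ref{E:ineq}) are equivalent to the single inequality
\begin{equation} \label{E:single}
  \rho - af + |\lambda| \geq 0 \,.
\end{equation}
Define weakly decreasing sequences $\kappa$ and $\nu$ of length $k = a+b$ by
\[ \kappa = (\lambda_1,\dots,\lambda_b,\ \mu_1-f,\dots,\mu_a-f) \qquad \text{and} \qquad \nu_i = h - \kappa_{k+1-i} \,. \]
Then $\nu$ is a partition, and
\begin{equation} \label{E:nu}
  (g-n) - |\nu| = \rho - af + |\lambda| \geq 0 \,.
\end{equation}
Let $v_1 > \dots > v_k$ be the integers associated to $\kappa$ by (\ref{E:type}). We have $v_1 = d-n+\lambda_1 \leq d$ and $v_k = g-n-\nu_1 \geq 0$. Furthermore,
\begin{equation} \label{E:poles}
\begin{aligned}
  d - v_i &= n-1+i-\lambda_i && \text{for } 1 \leq i \leq b \,, \\
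  d - e - v_{b+i} &= n-1+i-\mu_i && \text{for } 1 \leq i \leq a \,.
\end{aligned}
\end{equation}

Let $(Y,Q)$ be a general pointed curve of genus $n$. Let $S_Y$ be the variety of pairs $(\ell,P) \in G^r_d(Y) \times (Y \smallsetminus \{Q\})^t$ for which $\ell$ has type $\kappa$ at $Q$ and $P \in \Sec(\ell)$.

\begin{lemma} \label{L:tail}
There is a point $(\ell_Y,P) \in S_Y$ at which $S_Y$ has dimension at most $t-|\lambda|$, and such that $\Sec(\ell_Y)$ has dimension at most $t-n$ at $P$.
\end{lemma}
\begin{proof}
Add $n-|\lambda|$ boxes to the first row of $\lambda$ to obtain a partition $\widetilde\lambda$ of $n$. Then $\ell(\widetilde\lambda) + \mu_1 \leq b+f = e$, so Proposition~\ref{P:key} gives a solution $(\xi,\eta,P)$ for $(\widetilde\lambda,\mu,\bm)$. The bundle $\eta$ has type $\mu$, and $\xi \in W_{\widetilde\lambda} \subset W_\lambda$. The map $u$ is open near $P$, and the bundles of type $\lambda$ are dense in $W_\lambda$. After moving $\xi$ and $P$ slightly, we may therefore assume that $\xi$ has type exactly $\lambda$. We still have $u(P) = \xi \otimes \eta^{-1}$, the divisor $D_P$ avoids $Q$, and the fibers of $u$ have dimension $t-n$ near $P$.

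Set $L = \xi(dQ)$, so that $L(-D_P) = \eta((d-e)Q)$, and define
\begin{equation} \label{E:V}
  V = H^0(L(-v_b Q)) + H^0(L(-D_P - v_k Q)) \subset H^0(L) \,.
\end{equation}
By (\ref{E:poles}), the first summand has dimension $b$ and vanishing orders $v_1,\dots,v_b$ at $Q$. Since $D_P$ avoids $Q$, the second summand has dimension $a$ and vanishing orders $v_{b+1},\dots,v_k$. Thus the sum is direct, the series $\ell_Y = (L,V)$ has type $\kappa$, and $(\ell_Y,P) \in S_Y$.

Now let $((L',V'),P') \in S_Y$ be close to $(\ell_Y,P)$. Set $\xi' = L'(-dQ)$ and $\eta' = \xi' \otimes u(P')^{-1}$. The subspace $V'(-v_i Q)$ has dimension $i$ for each $i$. Taking $i \leq b$ we find that $\xi' \in W_\lambda$, and since $\xi'$ is close to $\xi$, it has type $\lambda$. For $1 \leq i \leq a$, the subspaces $V'(-D_{P'})$ and $V'(-v_{b+i}Q)$ of $V'$ intersect in dimension at least $a + (b+i) - k = i$. By (\ref{E:poles}) this shows that $\eta' \in W_\mu$. Since $W_\mu$ is finite, we deduce that $\eta' = \eta$.

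The spaces $H^0(L'(-v_b Q))$ and $H^0(L'(-D_{P'} - v_k Q))$ therefore have dimensions $b$ and $a$, and the above dimension counts imply that both are contained in $V'$. Their sum is direct as before, so $V'$ is given by the formula (\ref{E:V}). As $L' = (u(P') \otimes \eta)(dQ)$, we conclude that the point $P'$ determines $(L',V')$. A neighborhood of $(\ell_Y,P)$ in $S_Y$ is consequently mapped injectively into $u^{-1}(W_\lambda \otimes \eta^{-1})$, which has dimension at most $(t-n) + (n-|\lambda|)$ at $P$. Finally, if $L' = L$ then $u(P') = u(P)$, which gives the bound for $\Sec(\ell_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Let $(Z,Q)$ be a general pointed curve of genus $g-n$. The vanishing orders corresponding to the type $\nu$ on $Z$ are the non-negative integers $d-v_i$. By (\ref{E:nu}) and Theorem~\ref{T:pointed}, the $g^r_d$'s of type $\nu$ on $Z$ form a non-empty variety of dimension $\rho - af + |\lambda|$. Choose one such series $\ell_Z$, and let $(\ell_Y,P)$ be as in Lemma~\ref{L:tail}. By (\ref{E:compat}), the pair $(\ell_Y,\ell_Z)$ is a refined limit $g^r_d$ on $X_0 = Y \cup_Q Z$.

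Let $\cX \to B$ be a versal deformation of $X_0$, let $G$ be the scheme of Theorem~\ref{T:regen}, and let $U$ be the $t$-fold fiber product over $B$ of the smooth locus of $\cX \to B$. Near the point $s = ((\ell_Y,\ell_Z),P)$ of $G \times_B U$, restriction of sections to the universal divisor $D_P$ defines a map from $\cV$ to a vector bundle of rank $e$. Let $\cS$ be the locus where this map has rank at most $b$. It contains $s$, and over a smooth fiber $X_\beta$ it agrees with $\Sigma(X_\beta)$. Since the codimension of a rank locus is at most $(k-b)(e-b) = af$, all components of $\cS$ have dimension at least $\dim B + \rho + \delta$.

Every refined limit series on $X_0$ close to $(\ell_Y,\ell_Z)$ has the same types $\kappa$ and $\nu$ at the node. It therefore follows from Lemma~\ref{L:tail} that the fiber of $\cS \to B$ has dimension at most
\[ (t - |\lambda|) + (\rho - af + |\lambda|) = \rho + \delta \]
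at $s$, and that the fiber of $\cS \to G$ has dimension at most $t-n = \max(0,\delta)$ at $s$. By semicontinuity, both bounds hold on a Zariski open neighborhood of $s$ in $\cS$. The first bound implies that this neighborhood dominates $B$, so it contains a point $(\ell,P) \in \Sigma(C)$ for a general curve $C$. At this point the two upper bounds are equalities, because $\Sigma(C) \subset G^r_d(C) \times C^t$ and $\Sec(\ell) \subset C^t$ are rank loci of codimension at most $af$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, except for part (c)]
The inequalities (\ref{E:ineq}) are necessary by the Brill--Noether theorem and Theorem~\ref{T:farkas}. If $h \geq 0$, they are sufficient by Theorem~\ref{T:exist}. If $h < 0$, we use that $\rho' \geq 0$ to choose $(M,A) \in G^{a-1}_{d-e}(C)$, and we set $L = M(D_P)$ for an arbitrary point $P \in C^t$. Then $h^0(L) \geq r+1-h > r+1$, so $A$ can be extended to a subspace $V \subset H^0(L)$ of dimension $r+1$, and $((L,V),P) \in \Sigma(C)$.

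Part (a) follows by specialization, since the varieties $\Sigma$ form a proper family over the base of any family of smooth curves.

For part (b), take a component of $\Sigma(C)$ through the point of Theorem~\ref{T:exist}. It has dimension $\rho+\delta$, and its image in $G^r_d(C)$ has dimension at least $\rho + \delta - \max(0,\delta) = \min(\rho,\rho+\delta)$. The opposite inequality is clear. Now assume that $\delta \geq 0$. If $\rho > 0$, then $G^r_d(C)$ is smooth and connected \cite[Ch.~V]{acgh}, so the image, being closed of dimension $\rho$, is all of $G^r_d(C)$. If $\rho = 0$, then some series in the finite set $G^r_d(C)$ has non-empty secant locus. Since the monodromy action on this set is transitive \cite{eh:monodromy}, the same is true for all of them.
\end{proof}

\section{Secant numbers}
\label{S:numbers}

We now take $\bm = (1,\dots,1)$ and assume that $\delta = e-af \geq 0$. The secant locus of a series $\ell$ is the inverse image of a degeneracy locus in the symmetric product $C_e$. Let $x \in H^2(C_e)$ be the ample class of the divisors that contain a fixed point, and let $\theta$ be the pullback of the class of the theta divisor. The Porteous class of the degeneracy locus is
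\[ v = \det( c_{f+j-i} )_{1 \leq i,j \leq a} \,, \qquad \text{where } \ \sum_i c_i z^i = (1+xz)^{-h} \exp(\theta z) \,; \]
see \cite[Ch.~VIII, \S 4]{acgh}. Define the {\em secant number\/} to be $N = \int_{C_e} v\, x^\delta$. For $\delta = 0$ this is Macdonald's virtual number of $e$-secant $(e-f-1)$-planes. By expanding the determinant with the coproduct formula for Schur functions and using that $\int x^{e-j}\theta^j/j! = \binom{g}{j}$, we obtain
\begin{equation} \label{E:macdonald}
  N = \sum_{\sigma \subset (f^a)} \Big( \prod_{w \in \sigma} \frac{-h-c(w)}{\hook(w)} \Big) \SYT(\sigma^\vee) \binom{g}{af-|\sigma|} \,.
\end{equation}
Here $c(w)$ and $\hook(w)$ are the content and hook length of the box $w$, the partition $\sigma^\vee$ is the complement of $\sigma$ in $(f^a)$, and $\SYT$ counts standard Young tableaux. When $h > 0$, the non-zero terms of (\ref{E:macdonald}) have the signs $(-1)^{|\sigma|}$.

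\begin{thm} \label{T:number}
Assume that $\rho \geq 0$ and $\delta \geq 0$. Then $N > 0$ if $\rho' \geq 0$, and $N = 0$ if $\rho' < 0$.
\end{thm}
\begin{proof}
Let $\ell$ be a general $g^r_d$ on a general curve of genus $g$. If $\rho' < 0$, then $\Sec(\ell)$ is empty, so $v = 0$.

Assume that $\rho' \geq 0$. If $h \geq 0$, then $\Sec(\ell)$ is non-empty by Theorem~\ref{T:main}~(b), and it has the expected dimension $\delta$ by Theorem~\ref{T:farkas}~(b). Thus $v$ is the class of a non-zero effective cycle, and $N > 0$ because $x$ is ample. If $h < 0$, then all terms of (\ref{E:macdonald}) are non-negative. The term given by the rectangle $\sigma$ with $a$ rows and $\min(f,-h)$ columns is positive, since $af - |\sigma| = a\max(0,h+f) \leq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (c)]
If some $g^r_d$ on a smooth curve of genus $g$ had empty secant locus, then its Porteous class would vanish. Since $N$ depends only on the integers $g,r,d,e,f$, this contradicts Theorem~\ref{T:number}.
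\end{proof}

\begin{example}
If $a \geq 2$ and $h \geq 2$, then $\delta \geq 0$ implies that $af \leq b+f \leq 2b \leq bh$, so $\rho' \geq \rho$. In this range the secant number is therefore positive whenever $\rho \geq 0$.

Castelnuovo's number of $(2r-2)$-secant $(r-2)$-planes corresponds to $a=2$ and $b=f=r-1$. For $\rho \geq 0$, it is non-zero exactly when $2d \geq g+4r-2$. In particular, Cayley's number of quadrisecants to a space curve with $\rho \geq 0$ is non-zero exactly when $2d \geq g+10$. For $g=8$ and $d=9$, the sum (\ref{E:macdonald}) is $140-224+84+28-16+1 = 13$.
\end{example}

\begin{example}
Theorem~\ref{T:main} also applies when secant planes are not expected on a general series. Let $a=h \geq 2$, $b=f \geq 1$, $\bm = (1^{2f})$, and $g = a^2 + 2f(a-1)$. Then $\rho = \rho' = f(a-2) = -\delta$, so $\Sigma(C)$ is finite and non-empty for a general curve $C$. Taking $a=f=3$, we find that a general curve of genus $21$ has a $g^5_{23}$ with a $6$-secant $2$-plane.

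For an example with multiplicities, let $a=1$ and $e=d$, so that $\rho' = 0$. If $\rho \geq 0$, then a general curve has a $g^r_d$ containing a divisor of the form $m_1P_1 + \dots + m_tP_t$ if and only if $\rho + t \geq d-r$.
\end{example}

\begin{remark}
Our arguments do not show that the secant loci are reduced, and they give no information about the sign of $N$ when $\rho < 0$. Part (c) of Theorem~\ref{T:main} is restricted to $\bm = (1,\dots,1)$ because its proof uses the dimension bound of Theorem~\ref{T:farkas}~(b).
\end{remark}

\begin{thebibliography}{99}

\bibitem{acgh}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, New York, 1985.

\bibitem{castorena.ea}
A.~Castorena, A.~L\'opez Mart\'in, and M.~Teixidor i Bigas, \emph{Invariants of the Brill--Noether curve}, Adv. Geom. \textbf{17} (2017).

\bibitem{coppens.martens}
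M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991).

\bibitem{cotterill}
E.~Cotterill, \emph{Geometry of curves with exceptional secant planes: linear series along the general curve}, Math. Z. \textbf{267} (2011).

\bibitem{cotterill.he.zhang}
E.~Cotterill, X.~He, and N.~Zhang, \emph{Secant planes of a general curve via degenerations}, Geom. Dedicata \textbf{211} (2021).

\bibitem{eh:limit}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986).

\bibitem{eh:monodromy}
D.~Eisenbud and J.~Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987).

\bibitem{eh:kodaira}
D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987).

\bibitem{farkas:secant}
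G.~Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. (2) \textbf{78} (2008).

\bibitem{farkas:dj}
G.~Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv, 2022.

\bibitem{farkas.tarasca}
G.~Farkas and N.~Tarasca, \emph{Pointed Castelnuovo numbers}, Math. Res. Lett. \textbf{23} (2016).

\bibitem{macdonald}
I.~G. Macdonald, \emph{Some enumerative formulae for algebraic curves}, Proc. Cambridge Philos. Soc. \textbf{54} (1958).

\bibitem{osserman}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem{pflueger}
N.~Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A \textbf{150} (2017).

\bibitem{ungureanu}
M.~Ungureanu, \emph{Dimension theory and degenerations of de Jonqui\`eres divisors}, Int. Math. Res. Not. IMRN (2021).

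\end{thebibliography}

\end{document}
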